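\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HOV}{\mathrm{HOV}}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Critical locus in the HOV region and beyond]{The critical locus of H\'enon maps\\ in the whole HOV region and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the critical locus of the H\'enon map $(x,y)\mapsto(x^2+c-ay,x)$ is a smooth irreducible curve, described by Hubbard's truncated sphere model, whenever $a\neq0$ and $|c|\geq 2(1+|a|)^2-|a|$. Firsova, Radu and Tanase proved this for $|c|>18.75(1+|a|)^2$ and expected it for $|c|>2(1+|a|)^2$. The factor $2$ cannot be lowered.
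\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The orbit of the critical point decides whether the Julia set of a quadratic polynomial is connected or a Cantor set. A H\'enon map
\[
H(x,y)=H_{c,a}(x,y)=(x^2+c-ay,\ x),\qquad a\neq0,
\]
is invertible, so a substitute for critical points has to be found among the tangencies of dynamically defined foliations.

Let $K^{\pm}$ be the sets of points with bounded forward, respectively backward, orbit. Put $U^{\pm}=\C^2\setminus K^{\pm}$, $J^{\pm}=\partial K^{\pm}$ and $K=K^+\cap K^-$. Hubbard and Oberste-Vorth \cite{HOV} constructed holomorphic foliations $\F^{\pm}$ of the escaping sets $U^{\pm}$. The \emph{critical locus} $\Crit\subset U^+\cap U^-$ is the set where $\F^+$ and $\F^-$ are tangent. It is a nonempty invariant analytic curve \cite{BS5}, which a priori may be singular or reducible.

The first descriptions of $\Crit$ were perturbative. For small perturbations of a hyperbolic quadratic polynomial with connected Julia set, Lyubich and Robertson \cite{LR} showed that every component of $\Crit$ is biholomorphic to $\C\setminus\overline{\mathbb D}$; see also \cite{T}. For small perturbations of a quadratic polynomial with disconnected Julia set, Firsova \cite{F} established a model conjectured by Hubbard, made of truncated spheres joined by handles; see also \cite{FL}.

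To go beyond small Jacobians, one considers the regions
\[
\HOV_\beta=\{(c,a):\ a\neq0,\ |c|>\beta(1+|a|)^2\},\qquad \HOV=\HOV_2 .
\]
In the Hubbard--Oberste-Vorth region $\HOV$, the map $H$ is a \emph{complex horseshoe}: $K$ is a hyperbolic set on which $H$ is conjugate to the full $2$-shift (\cite{O}, \cite[Section 7.4]{MNTU}). The strongest non-perturbative result on $\Crit$ that we know of is the following.

\begin{thm}[Firsova, Radu, Tanase \cite{FRT}]\label{thm:FRT}
For $(c,a)\in\HOV_{18.75}$ the critical locus is smooth and irreducible, it is described by the truncated sphere model, and its boundary is $J^+\cup J^-$.
\end{thm}

These authors expected the same to hold in all of $\HOV$. We prove that it does, and in fact that it holds in the larger region
\begin{equation}\label{eq:Omega}
\Omega=\{(c,a):\ a\neq0,\ |c|\geq 2(1+|a|)^2-|a|\}.
\end{equation}
For instance, when $|a|=1$, Theorem \ref{thm:FRT} requires $|c|>75$, the HOV region is $|c|>8$, and $\Omega$ is $|c|\geq7$.

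\begin{thmx}\label{thm:A}
For every $(c,a)\in\Omega$, the critical locus of $H_{c,a}$ is a smooth and connected, hence irreducible, complex curve in $U^+\cap U^-$.
\end{thmx}

We now describe the model. Let $w$ range over the finite words in $\{0,1\}$, including the empty word $\emptyset$, and let $|w|$ be the length of $w$. In an oriented $2$-sphere choose two disjoint closed disks $D^+_\emptyset$, $D^-_\emptyset$ and a point $\infty$ outside them. Inductively, choose three disjoint closed disks
\[
D^+_{w0},\ D^+_{w1},\ U_w\ \text{ in the interior of }D^+_w,\qquad
D^-_{0w},\ D^-_{1w},\ W_w\ \text{ in the interior of }D^-_w,
\]
with diameters tending to $0$ as $|w|\to\infty$. The disks $D^{\pm}_w$ shrink to two Cantor sets. A \emph{truncated sphere} is what remains after removing these Cantor sets, the point $\infty$, and the interiors of all the $U_w$ and $W_w$. Note that the two families of disks read a word from opposite ends, as in the coding of the tubes in \cite[Section 3]{FRT}.

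Take copies $\mathcal S_k$, $k\in\Z$, of the truncated sphere. For each $k$ and $w$, join $\partial W_w\subset\mathcal S_k$ to $\partial U_w\subset\mathcal S_{k+|w|+1}$ by a cylinder $\Upsilon^k_w$, compatibly with the orientations and in the same way for all $k$. Call the resulting surface $\mathcal M$.

\begin{thmx}\label{thm:B}
For every $(c,a)\in\Omega$ there is a homeomorphism $\Crit\to\mathcal M$ which conjugates $H_{c,a}$ to the translation $\mathcal S_k\to\mathcal S_{k+1}$, $\Upsilon^k_w\to\Upsilon^{k+1}_w$.
\end{thmx}

\begin{thmx}\label{thm:C}
For every $(c,a)\in\Omega$, the map $H_{c,a}$ is a complex horseshoe and $\overline{\Crit}\setminus\Crit=J^+\cup J^-$.
\end{thmx}

The factor $2$ in \eqref{eq:Omega} is optimal. Indeed, parameters $c$ for which $x^2+c$ has a superattracting cycle accumulate at $-2$. So for every $\beta<2$ the region $\HOV_\beta$ contains maps covered by \cite{LR}, and Theorem \ref{thm:B} fails for them. We do not claim that the term $-|a|$ is optimal, and we do not treat the accessible boundary of $\Crit$, which is also discussed in \cite{FRT}.

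Three ideas in the proof come from \cite{FRT}: cutting $\Crit$ into compact pieces along a binary coding, counting tangencies by Rouch\'e's theorem, and detecting singularities through an Euler characteristic. We view orbits as solutions of a three-term recurrence, as in the theory of the anti-integrable limit \cite{SM}. Two ingredients allow us to reach $\Omega$. First, we use cones whose width varies with the point; their invariance is Worpitzky's criterion for continued fractions \cite{W}. Second, we estimate $\Crit$ only along the circles where it is cut. Winding numbers along these circles then force each piece to be irreducible, smooth and planar. No deformation to small Jacobian is needed, and the proofs do not rely on \cite{F} or \cite{FRT}.

\section{Dynamical filtration}\label{sec:filtration}

We use the following facts from \cite{HOV}. For large $R_0$, every orbit in $U^+$ eventually stays in $V^+=\{|x|\geq\max(|y|,R_0)\}$. There is a holomorphic function $\varphi^+$ on $V^+$ with $\varphi^+\circ H=(\varphi^+)^2$ and $\varphi^+/x\to1$ as $x\to\infty$ in $V^+$. The form $d\log\varphi^+$ extends to a nowhere vanishing holomorphic form on $U^+$, which defines $\F^+$. The Green function $G^+\geq0$ is continuous on $\C^2$, vanishes exactly on $K^+$, and satisfies $2\partial G^+=d\log\varphi^+$ on $U^+$. The analogous statements hold for $H^{-1}$, with $x$ and $y$ exchanged.

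Fix $(c,a)\in\Omega$ and set
\[
p=\frac1{1+|a|},\quad q=\frac a{1+|a|},\quad \kappa=\frac c{(1+|a|)^2},\quad A=|p|,\quad B=|q|,\quad g=AB.
\]
Then $A+B=1$ and $0<g\leq\frac14$. Condition \eqref{eq:Omega} says exactly that
\begin{equation}\label{eq:R}
R:=|\kappa|+g\geq2 .
\end{equation}
Let $z_n$ be the first coordinate of $H^n$ divided by $1+|a|$, and let $r_n=|z_n|$. These functions on $\C^2$ satisfy $z_n\circ H=z_{n+1}$ and
\begin{equation}\label{eq:rec}
p\,z_{n+1}+q\,z_{n-1}=z_n^2+\kappa .
\end{equation}
Any two consecutive $z_n$ are global coordinates, and we identify a point with its sequence $z=(z_n)_{n\in\Z}$. Put $\rho_+=|\kappa|+AR$, $\rho_-=|\kappa|+BR$, and
\[
\Phi_n=\frac{z_n^2-qz_{n-1}}{\rho_+}=\frac{pz_{n+1}-\kappa}{\rho_+},\qquad
\Psi_n=\frac{z_n^2-pz_{n+1}}{\rho_-}=\frac{qz_{n-1}-\kappa}{\rho_-}.
\]
Reversing time exchanges $(p,A,\rho_+,\Phi,\F^+)$ with $(q,B,\rho_-,\Psi,\F^-)$. We never use that $p$ is real, so each statement below has a \emph{mirror} statement with the same proof. We record that
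\begin{equation}\label{eq:rho}
\rho_+-BR=2AR-g>g .
\end{equation}

\begin{lemma}[\textbf{Trapping}]\label{lem:trap}
Let $i<j$. Suppose that $|\Psi_i|\leq1$ or $r_i<R$, and that $|\Phi_j|\leq1$ or $r_j<R$. Then $r_n<R$ for $i\leq n\leq j$. Consequently $|\Phi_n|<1$ for $i\leq n<j$ and $|\Psi_n|<1$ for $i<n\leq j$.
\end{lemma}

\begin{proof}
Suppose that $M=\max_{i\leq n\leq j}r_n\geq R$, with the maximum attained at $n$. If $i<n<j$, then $M^2\leq|\kappa|+M$ by \eqref{eq:rec}. If $n=j$, then $M^2\leq\rho_++BM\leq|\kappa|+M$, and the case $n=i$ is the mirror one. But $M^2\geq2M>|\kappa|+M$ by \eqref{eq:R}. The last assertion follows from the second expressions for $\Phi_n$ and $\Psi_n$.
\end{proof}

\begin{lemma}[\textbf{Escape}]\label{lem:escape}
\textup{(a)} If $r_m\geq\max(R,r_{m-1})$, then $r_m,r_{m+1},\dots$ increases to infinity.

\textup{(b)} If $r_{n-1}\leq R$ and $|\Phi_n|\geq1$, then $r_n>\sqrt g$, $r_m\geq R$ for all $m>n$, and $z\in U^+$.
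\end{lemma}

\begin{proof}
(a) We have $Ar_{m+1}\geq r_m^2-|\kappa|-Br_m\geq Ar_m+g$, and we can iterate.

(b) By \eqref{eq:rho}, $r_n^2\geq\rho_+-BR>g$. Also $Ar_{n+1}\geq\rho_+-|\kappa|=AR$. So (a) applies with $m=n$ if $r_n\geq R$, and with $m=n+1$ otherwise.
\end{proof}

\begin{lemma}\label{lem:small}
If $r_i\leq\sqrt g$ and $|\Phi_l|\leq1$ for some $l>i$, then $|qz_{i-1}-\kappa|<|\kappa|$. In particular $|\Psi_i|<1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trap}, $r_{i+1}<R$. Hence $|z_i^2-pz_{i+1}|<g+AR<R-g$, because $2g<BR$.
\end{proof}

A tangent vector $\xi$ gives a sequence $\xi_n=dz_n(\xi)$ with $p\xi_{n+1}+q\xi_{n-1}=2z_n\xi_n$. Its \emph{forward slopes} $m_n=p\xi_{n+1}/\xi_n\in\widehat\C$ satisfy
\begin{equation}\label{eq:slope}
m_{n-1}=\frac{pq}{2z_n-m_n},\qquad \frac{\xi_{n-1}}{\xi_n}=\frac{2z_n-m_n}{q}.
\end{equation}

\begin{defn}
An index $n$ is \emph{weak} for the point $z$ if $r_n<\sqrt g$ and $r_n\min(r_{n-1},r_{n+1})<g$.
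\end{defn}

If neither $n$ nor $n+1$ is weak, then $r_nr_{n+1}\geq g$.

\begin{lemma}[\textbf{Invariant cones}]\label{lem:cones}
Let $i<l$. Suppose that $|m_l|<r_l$ and that no index in $(i,l]$ is weak. Then $|m_n|<r_n$ for $i<n\leq l$, and $m_i$ is finite. If $i$ is not weak either, then $|m_i|<r_i$.
\end{lemma}

\begin{proof}
If $|m_n|<r_n$, then $|m_{n-1}|<g/r_n$ by \eqref{eq:slope}. This bound is at most $r_{n-1}$ when neither $n-1$ nor $n$ is weak.
\end{proof}

Let $\mu_n:U^+\to\widehat\C$ be the forward slopes of $\F^+$. Let $\nu_n=q\xi_{n-1}/\xi_n$, for $\xi$ tangent to $\F^-$, be their mirror images. Along an orbit in $U^+$ we have $|y|=o(|x|)$, so the bidisk of radius $|x|/4$ about a late iterate lies in $V^+$. Cauchy's estimates for $\varphi^+-x$ on this bidisk give $\partial_x\varphi^+\to1$ and $\partial_y\varphi^+\to0$ along the orbit. Hence $\mu_n\to0$ as $n\to\infty$, and Lemma \ref{lem:cones} applies to $\mu$ with $l$ arbitrarily large.

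Put $\Theta=dz_0\wedge dz_1$. Each $dz_n\wedge dz_{n+1}$ is a nonzero constant multiple of $\Theta$. If $\xi^{\pm}$ are nowhere vanishing holomorphic vector fields tangent to $\F^{\pm}$, then $\Crit$ is the zero set of $\Theta(\xi^+,\xi^-)$. Wherever $\mu_n$ and $\nu_n$ are finite,
\begin{equation}\label{eq:f}
(dz_n\wedge dz_{n+1})(\xi^+,\xi^-)=p^{-1}\xi^+_n\xi^-_n\,f_n,\qquad f_n:=2z_n-\mu_n-\nu_n ,
\end{equation}
so $\Crit=\{f_n=0\}$ there. Lemma \ref{lem:cones} and its mirror give the following statement.

\begin{lemma}\label{lem:weak}
Let $z\in U^+\cap U^-$. If no index greater than $i$ is weak, then $\mu_i$ is finite. If no index less than $i$ is weak, then $\nu_i$ is finite. If no index at all is weak, then $|\mu_i|+|\nu_i|<2r_i$. In particular, every point of $\Crit$ has a weak index.
\end{lemma}

\section{Dynamical boxes and binary coding}\label{sec:boxes}

For $i<j$ consider the compact set
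\[
\B_{i,j}=\{|\Psi_i|\leq1,\ |\Phi_j|\leq1\}.
\]
By Lemma \ref{lem:trap}, $\B_{i,j}=\bigcap_{i\leq k<j}\B_{k,k+1}$. The set $\ell=\{\zeta\in\C:\zeta^2/\kappa\in[0,\infty)\}$ is a real line through $0$. Let $\mathbb H_0,\mathbb H_1$ be the two open half-planes that it bounds. The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:key}
Let $z\in\B_{i,j}$ and $i<n<j$. Then
\textup{(a)} $z_n\notin\ell$; \textup{(b)} $r_n>\frac34g$; \textup{(c)} $n$ is not weak.
\end{prop}

\begin{proof}
Write $r=r_n$. Since $|\Phi_{n+1}|\leq1$,
\[
r_{n+1}^2\leq\rho_++Br=2R-g-B(R-r).
\]
Combine this with $4r_{n+1}\leq4+r_{n+1}^2$ and $R\geq2$, and do the same for $r_{n-1}$. We get
\begin{equation}\label{eq:nbrs}
r_{n+1}\leq R-\frac{g+B(2-r)}4,\qquad r_{n-1}\leq R-\frac{g+A(2-r)}4 .
\end{equation}
Therefore
\begin{equation}\label{eq:main}
|z_n^2+\kappa|\leq Ar_{n+1}+Br_{n-1}\leq|\kappa|-\frac g4+\frac{gr}2 .
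\end{equation}

(a) If $z_n\in\ell$, the left side of \eqref{eq:main} equals $|\kappa|+r^2$. This is impossible, since $gr/2\leq r^2+g^2/16<r^2+g/4$.

(b) By \eqref{eq:main}, $r^2+gr/2\geq g/4$. If $r\leq\frac34g$, then $r^2+gr/2\leq\frac{15}{16}g^2<g/4$, a contradiction.

(c) Suppose that $n$ is weak. By symmetry we may assume that $r<\sqrt g$ and $ry<g$, where $y=r_{n+1}$. Then $y<\frac43$ by (b). On the other hand, $Ay\geq|\kappa|-r^2-Br_{n-1}$. Insert \eqref{eq:nbrs} and divide by $A$:
\begin{equation}\label{eq:y}
y\geq R-\frac B2+\frac{B^2}4-\frac{Br}4-\frac{r^2}A\geq\frac74-\frac{Br}4-\frac{r^2}A .
\end{equation}
Since $r<\sqrt g\leq\frac12$, this gives $y>\frac74-\frac18-1=\frac58$. Now use $r<g/y$ and $AB^2\leq\frac4{27}$ in \eqref{eq:y}:
\[
y>\frac74-\frac4{27}\Big(\frac1{4y}+\frac1{y^2}\Big).
\]
From $y>\frac58$ we obtain $y>\frac74-\frac49>1$. From $y>1$ we then obtain $y>\frac74-\frac5{27}>\frac43$, a contradiction.
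\end{proof}

The \emph{itinerary} of $z\in\B_{i,j}$ is the word $w=w_{i+1}\dots w_{j-1}$ defined by $z_n\in\mathbb H_{w_n}$. It has length $j-i-1$, and it is locally constant on $\B_{i,j}$.

\begin{lemma}\label{lem:words}
Let $i<l$. Every word of length $l-i-1$ is the itinerary of a point of $\B_{i,l}$ with $z_i=z_l=0$.
\end{lemma}

\begin{proof}
The case $l=i+1$ is trivial. Otherwise, for $\tau\in[0,1]$ consider the system
\[
z_n^2+\kappa=\tau(pz_{n+1}+qz_{n-1})\quad(i<n<l),\qquad z_i=z_l=0 .
\]
Its solutions satisfy $r_n<R$, as in Lemma \ref{lem:trap}. So for $i<n<l$ they satisfy $r_{n+1}^2\leq\rho_++Br_n$ and $r_{n-1}^2\leq\rho_-+Ar_n$. Hence \eqref{eq:nbrs} and \eqref{eq:main} hold, and $z_n\notin\ell$.

Thus no solution lies on the boundary of $\prod_n(\mathbb H_{w_n}\cap\{|z_n|<R\})$. The number of solutions in this set, with multiplicity, is therefore independent of $\tau$, and it equals $1$ for $\tau=0$. The solution for $\tau=1$ extends to an orbit, which lies in $\B_{i,l}$ by \eqref{eq:rho} and its mirror.
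\end{proof}

Let $\Delta=\{|u|\leq\sqrt g\}\subset\C$ and $S^1=\{|\sigma|=1\}$. For $i<l$ put
\[
T_{i,l}=\{r_i\leq\sqrt g,\ |\Phi_l|=1\}.
\]
By Lemma \ref{lem:small}, $T_{i,l}\subset\B_{i,l}$. By Proposition \ref{prop:key} and Lemma \ref{lem:escape}, $T_{i,l}\subset U^+$ and no index greater than $i$ is weak on $T_{i,l}$. Let $T_{i,l}(w)$ be the part of $T_{i,l}$ with itinerary $w$.

\begin{prop}[\textbf{Solid tori}]\label{prop:tori}
The pair $(z_i,\Phi_l)$ is a holomorphic coordinate system near each point of $T_{i,l}$. Each $T_{i,l}(w)$ is a solid torus, which can be parametrized by $(u,\sigma)\in\Delta\times S^1$ so that $z_i=u$ and $\Phi_l=\sigma^2$.
\end{prop}

\begin{proof}
A nonzero vector $\eta$ with $d\Phi_l(\eta)=0$ has $\eta_{l+1}=0$, so its forward slope $m_l$ vanishes. By Lemma \ref{lem:cones}, $m_i$ is finite, that is, $\eta_i\neq0$. This proves the first claim.

For fixed $z_i$, the function $\Phi_l$ is a polynomial in $z_{i+1}$ of degree $2^{l-i}$ with constant leading coefficient. So $(z_i,\Phi_l):T_{i,l}\to\Delta\times S^1$ is a covering of degree $2^{l-i}$. On $T_{i,l}$ we have, by \eqref{eq:rho},
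\begin{equation}\label{eq:square}
|z_l^2-\rho_+\Phi_l|=Br_{l-1}<\rho_+=|\rho_+\Phi_l| .
\end{equation}
Along any loop in $T_{i,l}$, therefore, $\Phi_l$ winds twice as often as $z_l$. It follows that every component of the covering has even degree.

The point given by Lemma \ref{lem:words} lies in a compact component of the subset $\{|\Phi_l|\leq1\}$ of the curve $\{z_i=0\}\cong\C$. This component lies in $\B_{i,l}$ by Lemma \ref{lem:small}, so it has constant itinerary, and its boundary lies in $T_{i,l}$. Hence all the $2^{l-i-1}$ sets $T_{i,l}(w)$ are nonempty. Each is a union of components of even degree, so each is a single component of degree two.
\end{proof}

\section{The critical locus and trapping regions}\label{sec:trapping}

We will cut the critical locus along the sets
\[
\Gamma^+_{i,l}(w)=\Crit\cap T_{i,l}(w)\cap\{|\Psi_{i-1}|\geq1\}
\]
and their mirror images. We write $\Gamma^-_{k,j}(w)$, $k<j$, for the set of points of $\Crit$ with $|\Psi_k|=1$, $r_j\leq\sqrt g$, $|\Phi_{j+1}|\geq1$ and itinerary $w$ in $\B_{k,j}$. The winding number about $0$ of a nonvanishing function along an oriented circle is denoted by $\wind$.

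\begin{prop}[\textbf{Cutting circles}]\label{prop:circles}
The set $\Gamma^+_{i,l}(w)$ is a real analytic circle $u=u(\sigma)$, on which $r_i<\sqrt g$ and $|\Psi_{i-1}|>1$. In the coordinates $(u,s)=(z_i,\Phi_l)$ we have $\partial_uf_i\neq0$ along it. In particular $\Crit$ is smooth there, with local coordinate $\Phi_l$. If the circle is oriented by increasing $\arg\sigma$, then
\begin{equation}\label{eq:wind}
\begin{gathered}
\wind z_{i-1}=0,\qquad \wind z_n=0\ \ (i<n<l),\qquad\wind z_l=1,\\
\wind z_{l+1}=2,\qquad \wind\partial_uf_i=0,\qquad\wind\partial_uz_l=-1 .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Fix $\sigma$ and let $E_\sigma=\{u\in\Delta:|\Psi_{i-1}|\geq1\}$. By the mirror of Lemma \ref{lem:escape}, the corresponding points lie in $U^-$ and have no weak index less than $i$. By Lemma \ref{lem:weak}, $\mu_i$ and $\nu_i$ are holomorphic near $E_\sigma$.

The index $i$ is not weak if $|u|=\sqrt g$. By Proposition \ref{prop:key} applied to $\B_{i-1,l}$, it is not weak if $|\Psi_{i-1}|\leq1$ either. This has two consequences. First, $u=0$ is an interior point of $E_\sigma$. Second, $|\mu_i|+|\nu_i|<2|u|$ at all points of $E_\sigma$ where $|u|=\sqrt g$ or $|\Psi_{i-1}|=1$, and in particular on $\partial E_\sigma$.

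By Rouch\'e's theorem, for each $\tau\in[0,1]$ the function $2u-\tau(\mu_i+\nu_i)$ has exactly one zero $u_\tau(\sigma)$ in $E_\sigma$. This zero is simple and satisfies $|u|<\sqrt g$ and $|\Psi_{i-1}|>1$. By the implicit function theorem it is real analytic in $(\tau,\sigma)$. The case $\tau=1$ gives the circle. The $u$-derivative at the zero never vanishes and equals $2$ for $\tau=0$, so $\wind\partial_uf_i=0$.

The functions $z_{i-1}$ and $z_n$, $i<n<l$, stay in half-planes, by Lemma \ref{lem:small} and Proposition \ref{prop:key}. We have $\wind\Phi_l=2$, so $\wind z_l=1$ by \eqref{eq:square}. Since $pz_{l+1}=\rho_+\Phi_l+\kappa$ and $\rho_+>|\kappa|$, we get $\wind z_{l+1}=2$. Finally, the vector $\partial_u$ has $m_l=0$, so \eqref{eq:slope} and Lemma \ref{lem:cones} give
\[
\frac1{\partial_uz_l}=\prod_{n=i+1}^l\frac{2z_n-m_n}q,\qquad|m_n|<r_n .
\]
Each factor has the winding number of $z_n$, so the product has winding number $1$.
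\end{proof}

Define the \emph{trapping regions}
\begin{align*}
\Pi_{i,j}(w)&=\{z\in\B_{i,j}\text{ with itinerary }w:\ |\Psi_{i-1}|\geq1,\ |\Phi_{j+1}|\geq1\},\qquad i<j,\\
\Pi_{i,i}&=\{r_i\leq\sqrt g,\ |\Psi_{i-1}|\geq1,\ |\Phi_{i+1}|\geq1\},
\end{align*}
and the \emph{pieces} $P_{i,j}(w)=\Crit\cap\Pi_{i,j}(w)$ and $P_{i,i}=\Crit\cap\Pi_{i,i}$. By Lemma \ref{lem:escape} and Proposition \ref{prop:key}, each trapping region lies in $U^+\cap U^-$, and only $i$ and $j$ can be weak on it. For $i<j$ the regions and the pieces are compact.

\begin{prop}[\textbf{Decomposition}]\label{prop:pieces}
For $i<j$, the piece $P_{i,j}(w)$ is bounded in $\Crit$ by six disjoint circles:
\[
\begin{array}{lll}
 &\text{outer}&\text{inner}\\
\text{right:}&\Gamma^+_{i,j}(w)&\Gamma^+_{i,j+1}(w0),\ \ \Gamma^+_{i,j+1}(w1)\\[2pt]
\text{left:}&\Gamma^-_{i,j}(w)&\Gamma^-_{i-1,j}(0w),\ \ \Gamma^-_{i-1,j}(1w).
\end{array}
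\]
The piece $P_{i,i}$ is bounded by the two inner circles $\Gamma^+_{i,i+1}(\emptyset)$ and $\Gamma^-_{i-1,i}(\emptyset)$. The pieces cover $\Crit$. Two distinct pieces can meet only along a circle which is outer for one and inner for the other, and they lie on opposite sides of it.
\end{prop}

\begin{proof}
Let $i<j$ and $z\in P_{i,j}(w)$. If $|\Phi_j|=1$, then $j$ is not weak, by Lemma \ref{lem:escape}. If $|\Phi_{j+1}|=1$, then $j$ is not weak, by Proposition \ref{prop:key}. In both cases $i$ must be weak, so $z$ lies on one of the three right circles. The left circles are the mirror case. On $P_{i,i}$ the index $i$ is weak, so $r_i<\sqrt g$, and equality in the other two conditions puts $z$ on one of the two listed circles.

Conversely, on $\Gamma^+_{i,l}(w)$ we have
\[
r_i<\sqrt g,\quad|\Psi_i|<1,\quad|\Psi_{i-1}|>1,\quad|\Phi_{l+1}|>1,\quad|\Phi_n|<1\ \ (i\leq n<l),
\]
by Proposition \ref{prop:circles} and Lemmas \ref{lem:trap} and \ref{lem:small}. So near this circle, the side $|\Phi_l|\leq1$ of $\Crit$ is the piece with indices $(i,l)$ and itinerary $w$. The side $|\Phi_l|\geq1$ is the piece with indices $(i,l-1)$ and, if $l-1>i$, the truncated itinerary. These inequalities also show that the six circles are disjoint.

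It remains to show that each $z\in\Crit$ lies in exactly one piece deprived of its inner circles. The set $I=\{k:z\in\B_{k,k+1}\}$ is an interval by Lemma \ref{lem:trap}, and it is finite because $z\in U^+\cap U^-$. By the same lemma, $I=\{i,\dots,j-1\}$ with $i<j$ holds if and only if $z\in\B_{i,j}$, $|\Psi_{i-1}|>1$ and $|\Phi_{j+1}|>1$.

If $I=\emptyset$, take a weak index $i$. Lemma \ref{lem:small} and its mirror give $|\Phi_{i+1}|>1$ and $|\Psi_{i-1}|>1$, so $z\in P_{i,i}$ and $i$ is the only weak index. Conversely, a point of $P_{i,i}$ off the two circles has $i-1,i\notin I$, and $r_k\geq R$ for $|k-i|\geq2$. Hence $I=\emptyset$.
\end{proof}

\section{The critical locus inside a trapping region}\label{sec:inside}

\begin{thm}\label{thm:piece}
The curve $\Crit$ is smooth at every point of every piece. For $i<j$, the piece $P_{i,j}(w)$ is a sphere with six holes. The piece $P_{i,i}$ is a closed annulus with one interior point removed.
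\end{thm}

\begin{proof}
We first treat $P=P_{i,j}(w)$ with $i<j$. By Lemma \ref{lem:weak}, $\mu_j$ and $\nu_i$ are finite on $\Pi_{i,j}(w)$. So on a neighborhood of this region there are holomorphic vector fields $\xi^{\pm}$ tangent to $\F^{\pm}$ and normalized by $\xi^+_j=1$ and $\xi^-_i=1$. Put
\[
F=\Theta(\xi^+,\xi^-),\qquad t=\xi_i^+ .
\]
Then $F=0$ is an equation for $\Crit$. On $P$ the two fields are parallel, so $t$ does not vanish on $P$. By \eqref{eq:f}, near the right circles we have
\begin{equation}\label{eq:F}
F=\mathrm{const}\cdot t\,f_i ,
\end{equation}
where ``const'' always stands for a nonzero constant. By Proposition \ref{prop:circles} and its mirror, $dF\neq0$ on $\partial P$.

Let $\widetilde P$ be the normalization of $P$. It is a compact Riemann surface with six boundary circles. Each of its components has nonempty boundary, since $\C^2$ contains no compact curve. Hence $dF$ vanishes at only finitely many points of $P$, all of them interior. The boundary orientation is that of Proposition \ref{prop:circles} on the outer circles, and the opposite one on the inner circles.

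\smallskip
\noindent\emph{Step 1: $\widetilde P$ is connected.}
For a nonvanishing holomorphic function on $\widetilde P$, the winding numbers along the boundary circles of any one component add up to zero.

The function $z_{j+1}$ does not vanish on $P$, by Lemma \ref{lem:escape}. By \eqref{eq:wind} and its mirror, its winding numbers for the boundary orientation are
\[
2,\,-1,\,-1\ \text{ on the right circles},\qquad0,\,0,\,0\ \text{ on the left circles}.
\]
So the three right circles belong to one component. The function $z_{i-1}$ shows the same for the three left circles.

On the right circles no index greater than $i$ is weak. There \eqref{eq:slope} and Lemma \ref{lem:cones} give
\[
t=\prod_{n=i+1}^j\frac{2z_n-\mu_n}q,\qquad|\mu_n|<r_n .
\]
By \eqref{eq:wind},
\begin{equation}\label{eq:t}
\wind t=1\text{ on the outer right circle},\qquad\wind t=0\text{ on the inner right circles}.
\end{equation}
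The sum is not zero, so the right circles alone do not bound a component. All six circles therefore lie on one component, which is all of $\widetilde P$.

\smallskip
\noindent\emph{Step 2: the residue form.}
Let $\omega$ be the Poincar\'e residue of $\Theta/F$. In any local coordinates $(u,s)$ with $\Theta=e\,du\wedge ds$, it is the form on $P$ given by
\[
\omega=\frac{e\,ds}{\partial_uF}=-\frac{e\,du}{\partial_sF}.
\]
It is meromorphic on $\widetilde P$, and it has no zero or pole where $dF\neq0$.

At a point where $dF=0$, the form $\omega$ has a pole on every branch. To see this, center the coordinates at the point and name them so that, on the normalized branch, $u$ vanishes to order $m$ and $s$ to order at least $m$. Then $du$ has order $m-1$. The function $\partial_sF$ vanishes at the point, so it has order at least $m$.

For an oriented circle, let $\wind\omega$ be the winding number of $\omega(v)$, where $v$ is a positively directed tangent field. It changes sign when the orientation is reversed. Let $N$ be the number of poles of $\omega$, with multiplicity. Since $\omega$ has no zeros, the Poincar\'e--Hopf formula for the vector field dual to $\omega$ reads
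\begin{equation}\label{eq:PH}
\chi(\widetilde P)=N+\sum_{\Gamma\subset\partial\widetilde P}\wind_\Gamma\omega .
\end{equation}

\smallskip
\noindent\emph{Step 3: the count.}
Consider a right circle, lying in $T_{i,l}$ with $l=j$ or $l=j+1$, and use the coordinates $(u,s)=(z_i,\Phi_l)$. Then
\[
\Theta=\mathrm{const}\cdot dz_l\wedge dz_{l+1}=\mathrm{const}\cdot\partial_uz_l\;du\wedge ds .
\]
By \eqref{eq:F}, along the circle
\[
\omega=\mathrm{const}\cdot\frac{\partial_uz_l}{t\,\partial_uf_i}\,ds,\qquad s=\sigma^2 .
\]
For the orientation by $\arg\sigma$, we obtain from \eqref{eq:wind}
\begin{equation}\label{eq:windomega}
\wind\omega=-1-\wind t-0+2=1-\wind t .
\end{equation}
By \eqref{eq:t}, the outer right circle contributes $0$ to \eqref{eq:PH}. Each inner right circle, with its boundary orientation, contributes $-1$. Time reversal changes $F$ and $\omega$ only by constant factors, so the left circles contribute the same amounts. Thus
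\[
\chi(\widetilde P)=N-4 .
\]
By Step 1, $\chi(\widetilde P)=-4-2\,\mathrm{genus}(\widetilde P)$. Hence $N=0$ and the genus is zero. By Step 2, $dF\neq0$ everywhere on $P$, so $P=\widetilde P$ is smooth and is a sphere with six holes.

\smallskip
\noindent\emph{Step 4: the piece $P_{i,i}$.}
Here $t=1$ and $F=\mathrm{const}\cdot f_i$. For $r_i\leq\sqrt g$ we have $qz_{i-1}=-pz_{i+1}+O(1)$. So if $M$ is large, the set $\{r_i\leq\sqrt g,\ r_{i+1}\geq M\}$ lies in $\Pi_{i,i}$ and misses the two cutting circles. Apply the Rouch\'e argument of Proposition \ref{prop:circles} on the whole disk $\Delta$, with $z_{i+1}$ fixed. It shows that $\Crit$ meets this set in a smooth graph $z_i=u(z_{i+1})$ over $\{|z_{i+1}|\geq M\}$, which is a punctured disk. It also shows that $\wind\partial_uf_i=0$ on the circle $\Gamma_\infty$ where $r_{i+1}=M$.

The remaining part $P=P_{i,i}\cap\{r_{i+1}\leq M\}$ is compact with three boundary circles. The functions $z_{i\pm1}$ do not vanish on it. For the boundary orientation, \eqref{eq:wind} and \eqref{eq:windomega} give these winding numbers:
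\[
\begin{array}{c|ccc}
 &\Gamma^+_{i,i+1}(\emptyset)&\Gamma^-_{i-1,i}(\emptyset)&\Gamma_\infty\\ \hline
z_{i+1}&-1&0&1\\
z_{i-1}&0&-1&1\\
\omega&-1&-1&1
\end{array}
\]
The first two rows show that $\widetilde P$ is connected, so $\chi(\widetilde P)=-1-2\,\mathrm{genus}(\widetilde P)$. The last row gives $\chi(\widetilde P)=N-1$. Again $N=0$ and the genus is zero. So $P$ is a smooth sphere with three holes, and attaching the punctured disk completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:A}.}
By Proposition \ref{prop:pieces} and Theorem \ref{thm:piece}, $\Crit$ is smooth and is a union of connected pieces. Crossing outer right circles repeatedly leads from $P_{i,j}(w)$ to $P_{i,i}$. The piece $P_{i,i+1}(\emptyset)$ meets both $P_{i,i}$ and $P_{i+1,i+1}$. So $\Crit$ is connected, and a smooth connected curve is irreducible. \qed

\section{Model of the critical locus}\label{sec:model}

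\noindent\textbf{Proof of Theorem \ref{thm:B}.}
Since $z_n\circ H=z_{n+1}$, the map $H$ sends $P_{i,j}(w)$ onto $P_{i-1,j-1}(w)$ and $P_{i,i}$ onto $P_{i-1,i-1}$.

In the interior of each six-holed sphere $P_{0,j}(w)$, $j>0$, choose a closed annulus which separates the right circles from the left circles. Transport these annuli by the iterates of $H$. Each $P_{i,j}(w)$ is then the union of an annulus $Y_{i,j}(w)$ and two four-holed spheres: $P^+_{i,j}(w)$, which carries the right circles, and $P^-_{i,j}(w)$, which carries the left circles.

We match these surfaces with parts of $\mathcal M$ as follows. Here $j-i=|w|+1$, and removing a disk means removing its interior.
\[
\begin{array}{lll}
P_{i,i}&\longleftrightarrow&\text{the complement of }D^+_\emptyset\cup D^-_\emptyset\text{ in }\mathcal S_{-i},\\[2pt]
P^+_{i,j}(w)&\longleftrightarrow&D^+_w\setminus(D^+_{w0}\cup D^+_{w1}\cup U_w)\text{ in }\mathcal S_{-i},\\[2pt]
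P^-_{i,j}(w)&\longleftrightarrow&D^-_w\setminus(D^-_{0w}\cup D^-_{1w}\cup W_w)\text{ in }\mathcal S_{-j},\\[2pt]
Y_{i,j}(w)&\longleftrightarrow&\Upsilon_w^{-j}.
\end{array}
\]
Corresponding surfaces are homeomorphic by Theorem \ref{thm:piece}. By Proposition \ref{prop:pieces} they are glued in the same pattern: $\Gamma^+_{i,j}(w)$ corresponds to $\partial D^+_w\subset\mathcal S_{-i}$, and $\Gamma^-_{i,j}(w)$ corresponds to $\partial D^-_w\subset\mathcal S_{-j}$. The annulus $Y_{i,j}(w)$ joins the hole $W_w$ of $\mathcal S_{-j}$ to the hole $U_w$ of $\mathcal S_{-j+|w|+1}$, as required.

Both decompositions are locally finite. Under the correspondence, $H$ acts as the translation of $\mathcal M$, and it permutes the surfaces and the circles freely. Choose homeomorphisms between corresponding circles, equivariantly and compatibly with the orientations. Extend them over one surface in each orbit; this is possible because corresponding surfaces are planar and of the same type. Extending by equivariance gives the required conjugacy. \qed

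\section{The boundary of the critical locus}\label{sec:boundary}

We use standard facts on hyperbolic sets, namely the cone criterion, structural stability and local product structure \cite{KH}. We also use that the stable manifolds of a hyperbolic H\'enon map are biholomorphic to $\C$ \cite{BS1}.

\begin{prop}\label{prop:horseshoe}
For every $(c,a)\in\Omega$, the map $H$ is a complex horseshoe.
\end{prop}

\begin{proof}
The case $|\kappa|>2$ is the HOV region, so assume $|\kappa|\leq2$. Then $R\leq2+g\leq\frac94$. By Lemma \ref{lem:escape}(a) and its mirror, $r_n<R$ for all $n$ on $K$. Hence $K\subset\B_{i,j}$ for all $i<j$, and on $K$ we have $r_n>\frac34g$ and $r_n^2\leq2R-g$.

Put $h_n=2R-r_n^2\geq g$, and write $r=r_n$, $h=h_n$. By convexity and $2R\leq R^2$,
\[
Ah_{n+1}+Bh_{n-1}\leq2R-|z_n^2+\kappa|^2\leq R^2-(|\kappa|-r^2)^2=(r^2+g)(h-g).
\]
We claim that the right side is less than $2rh$. For $\frac34g\leq r\leq\frac32$ we have $r^2+g<2r$, as one checks at the two endpoints, and the claim follows. For $r>\frac32$ we have $h<r^2$, and we write
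\[
(r^2+g)(h-g)-2rh=(r^2-2r)h-g(r^2+g-h).
\]
This is negative if $r\leq2$. If $r>2$, then $r^2-2r<r^2-4\leq g$ and $h<\frac12$, so it is negative again.

By compactness there is $\lambda>1$ with $2r_nh_n\geq\lambda(Ah_{n+1}+Bh_{n-1})$ on $K$. For a tangent vector $\xi$, the numbers $N_n=|\xi_n|/h_n$ therefore satisfy $\lambda N_n\leq\max(N_{n-1},N_{n+1})$. So the cones $\{N_0\geq N_{-1}\}$ and $\{N_{-1}\geq N_0\}$ are strictly invariant and uniformly expanded under $H$ and $H^{-1}$ respectively. Thus $K$ is hyperbolic.

The set $K$ is the maximal invariant set of a large bidisk, so by structural stability the conjugacy class of $H|_K$ is locally constant on $\Omega$. Increasing $|c|$ along a ray joins $(c,a)$ to $\HOV$ inside $\Omega$.
\end{proof}

The next argument follows the principle of \cite{BS6} that disconnected slices of $K^+$ force critical points of $G^+$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:C}.}
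Since $\Crit$ is closed in $U^+\cap U^-$, we have $\overline\Crit\setminus\Crit\subset J^+\cup J^-$. By symmetry it remains to prove that $K^+\subset\overline\Crit$.

By Proposition \ref{prop:horseshoe}, $K$ is a hyperbolic Cantor set. So $K^+=W^s(K)$ is locally the product of a Cantor set and a disk, and the disks (plaques) are open subsets of stable manifolds. On a stable manifold $W\cong\C$, the set $W\cap K^-$ is contained in $K$, so it is closed and totally disconnected. It is also nonempty. Hence $W\cap U^-$ is connected and dense in $W$, and $G^-$ is a nonconstant harmonic function on it. In particular $K^+\cap U^-$ is dense in $K^+$, and it suffices to show that each $z\in K^+\cap U^-$ lies in $\overline\Crit$.

Let $L$ be a small disk about $z$ in its leaf of $\F^-$. Since $G^-$ is constant on $L$, this disk meets each plaque in a discrete set. So $L\cap K^+$ is totally disconnected, and $z$ has arbitrarily small Jordan neighborhoods $X\Subset L$ with $\partial X\subset U^+$.

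Suppose that $G^+|_L$ has no critical point in $X\cap U^+$. Then the compact sets $X\cap\{G^+\leq\varepsilon\}$, for small $\varepsilon>0$, all have the same finite number of components. Their intersection $X\cap K^+$ has finitely many components, so it is finite. The continuous function $G^+|_X$ is then harmonic. It attains its minimum $0$ at $z$ and is positive on $\partial X$, which is impossible.

So $G^+|_L$ has a critical point in $X\cap U^+$. At such a point $L$ is tangent to $\F^+$. Hence $X$ meets $\Crit$, and $z\in\overline\Crit$. \qed

\begin{thebibliography}{MNTU}

\bibitem[BS1]{BS1} E. Bedford, J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. 103 (1991).

\bibitem[BS5]{BS5} E. Bedford, J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. V: Critical points and Lyapunov exponents}, J. Geom. Anal. 8 (1998).

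\bibitem[BS6]{BS6} E. Bedford, J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. VI: Connectivity of $J$}, Ann. of Math. 148 (1998).

\bibitem[F]{F} T. Firsova, \emph{The critical locus for complex H\'enon maps}, Indiana Univ. Math. J. 61 (2012); arXiv:1102.3924.

\bibitem[FL]{FL} T. Firsova, M. Lyubich, \emph{$\lambda$-Lemma for families of Riemann surfaces and the critical loci of complex H\'enon maps}, arXiv:1404.3910.

\bibitem[FRT]{FRT} T. Firsova, R. Radu, R. Tanase, \emph{Critical locus for H\'enon maps in an HOV region}, arXiv:2211.12430.

\bibitem[HOV]{HOV} J. H. Hubbard, R. W. Oberste-Vorth, \emph{H\'enon mappings in the complex domain I: the global topology of dynamical space}, Publ. Math. IH\'ES 79 (1994).

\bibitem[KH]{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem[LR]{LR} M. Lyubich, J. W. Robertson, \emph{The critical locus and rigidity of foliations of complex H\'enon maps}, arXiv:2101.12148.

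\bibitem[MNTU]{MNTU} S. Morosawa, Y. Nishimura, M. Taniguchi, T. Ueda, \emph{Holomorphic Dynamics}, Cambridge Univ. Press, 2000.

\bibitem[O]{O} R. W. Oberste-Vorth, \emph{Complex horseshoes and the dynamics of mappings of two complex variables}, arXiv:math/0507073.

\bibitem[SM]{SM} D. Sterling, J. D. Meiss, \emph{Computing periodic orbits using the anti-integrable limit}, Phys. Lett. A 241 (1998); arXiv:chao-dyn/9802014.

\bibitem[T]{T} R. Tanase, \emph{Complex H\'enon maps and discrete groups}, Adv. Math. 295 (2016); arXiv:1503.03665.

\bibitem[W]{W} H. S. Wall, \emph{Analytic Theory of Continued Fractions}, Van Nostrand, 1948.

\end{thebibliography}

\end{document}
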